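\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bP{{\bf P}}
\def\ni{\noindent}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A gap theorem for K\"ahler manifolds}
\vskip1mm
\centerline{\bf with the cohomology of projective space}
\vskip5mm

Throughout, $n\geqslant 2$ and $N=n+1$. Unless stated otherwise, cohomology has integer coefficients.
\vskip2mm

\ni{\bf A.1.} From their classification of fake projective planes, Prasad and Yeung deduced that $\bP^2$ is determined, among smooth complex surfaces, by its integral homology ([1, Theorem 10.1], [2, A.11]). In higher dimensions the homology groups do not suffice, as odd-dimensional quadrics show. The expected statement is that a compact K\"ahler manifold $X$ with $H^*(X)=\bZ[h]/(h^N)$ is $\bP^n$. Fujita [F] conjectured this for Fano manifolds, and Debarre [D] asked it in general.

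Earlier work is of two kinds. For $n\leqslant 6$, computations with Chern numbers show that $X$ is $\bP^n$ or a ball quotient ([F], [LW], [D]). For arbitrary $n$, one prescribes characteristic classes exactly. Thus Li [Li], refining the work of Hirzebruch--Kodaira [HK] and Yau [Ya], proved that $X\cong\bP^n$ if the total Pontryagin class is $(1+h^2)^N$ and either $n$ is odd or $\pi_1(X)$ is finite.
\vskip1mm

We will show that very rough bounds on the characteristic classes are enough. Write $c(X)=\sum c_kh^k$, and factor $\sum_{k=0}^n c_kt^k=\prod_{i=1}^n(1+a_it)$ over $\bC$. We call the $a_i$ the Chern roots of $X$, and put
$$\Lambda=\max|a_i|,\qquad \lambda=\min|a_i|,\qquad \Delta(X)=(\Lambda+\log n)\log(2n/\lambda).$$
The Chern roots of $\bP^n$ are the numbers $1-\zeta$ with $\zeta^N=1$, $\zeta\neq1$, so $\Delta(\bP^n)=O(\log^2n)$. We prove that there is an absolute constant $c>0$ for which the following hold, for every compact K\"ahler manifold $X$ with the cohomology ring of $\bP^n$.
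\vskip1mm

(i) {\it If $\Delta(X)\leqslant cn$, then $X$ is biholomorphic to $\bP^n$} (A.9). For example, if $0<\varepsilon<1$ and $n\geqslant n_0(\varepsilon)$, it suffices that $\exp(-n^{\varepsilon/2})\leqslant|a_i|\leqslant n^{1-\varepsilon}$ for all $i$.
\vskip1mm

(ii) {\it $X$ has no K\"ahler metric whose holomorphic bisectional curvature lies in $[-A,-1]$, if $A\leqslant c\sqrt n/\log n$} (A.10).
\vskip1mm

Nothing is assumed about the fundamental group. For $n=2$, Yau's theorem reduces the result of Prasad and Yeung to the exclusion of ball quotients, for which $A=2$. Statement (ii) extends this exclusion to variable curvature, with any given pinching, in all large dimensions.

The main step is a rigidity statement for almost complex manifolds (A.2). We show in A.11 that the exponent $1$ in its bound on $\Lambda$ is the best possible. We do not answer Debarre's question in full. Moreover, $c$ is not computed, and (i) and (ii) have content only for large $n$.
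\vskip2mm

\ni{\bf A.2.} Until the end of A.7, $X$ is a closed almost complex manifold of real dimension $2n$ with $H^*(X)=\bZ[h]/(h^N)$. Its Euler characteristic is $N$, so $\prod|a_i|=|c_n|=N$. Hence $\Lambda>1$ and $0<\lambda\leqslant2$.
\vskip2mm

\ni{\bf Proposition.} {\it There is an absolute constant $c>0$ such that $\Delta(X)\leqslant cn$ implies $p(X)=(1+h^2)^N$.}
\vskip2mm

Suppose that this is false. Then there is a sequence of such manifolds with $p(X)\ne(1+h^2)^N$ and $\Delta(X)/n\to0$, and necessarily $n\to\infty$. The symbols $o$ and $O$ in A.2--A.7 refer to this sequence, and $n$ is always taken large. Put $M=\lceil20\Lambda+2\log N\rceil$. Then
\begin{equation}
M\log n\leqslant M\log(2n/\lambda)=o(n).
\end{equation}

Put $a_0=0$, and let $L$ be the line bundle with $c_1(L)=h$. The map $X\to\bP^n$ defined by $h$ is an isomorphism on cohomology, hence also on $K$-theory. So $T_X\oplus\bC=\sum m_aL^a$ in $K(X)$, for some integers $m_a$ ($a\in\bZ$), almost all zero. By the Chern character, such an equality is equivalent to
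\begin{equation}
\sum_{i=0}^n\phi(a_i)=\sum_a m_a\phi(a)\quad\hbox{for all polynomials $\phi$ of degree $\leqslant n$.}
\end{equation}
In particular $\sum m_a=N$, and the left side of (2) is an integer whenever $\phi(\bZ)\subset\bZ$.
\vskip2mm

\ni{\bf A.3.} The argument for the next lemma is modelled on P\'olya's treatment of integer-valued entire functions [P1].
\vskip2mm

\ni{\bf Lemma.} {\it The $m_a$ can be chosen to vanish for $|a|>M$.}
\vskip1mm

\ni{\it Proof.} Let $\nu_0,\nu_1,\nu_2,\ldots$ be the sequence $0,1,-1,2,-2,\ldots$, and let $P_k(x)=\frac1{k!}\prod_{j<k}(x-\nu_j)$. Then $P_k(\bZ)\subset\bZ$ and $P_k(\nu_k)=\pm1$. The mean of $|\nu_0|,\ldots,|\nu_{k-1}|$ is at most $k/4$. If $k>2M$, then $k>40\Lambda$ and $k>4\log N$, and the inequality of the means gives
$$|P_k(a_i)|\leqslant\frac{(\Lambda+k/4)^k}{k!}\leqslant\Big(\frac e4+\frac e{40}\Big)^k<\Big(\frac34\Big)^k<\frac1N.$$
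So for $2M<k\leqslant n$ the integer $\sum_iP_k(a_i)$ is zero.

Now write $\phi=\sum_{k\leqslant n}\phi_kP_k$. Each $\phi_k$ is a fixed integral linear combination of $\phi(\nu_0),\ldots,\phi(\nu_k)$. Hence $\sum_i\phi(a_i)$ is a fixed integral linear combination of the $\phi(a)$ with $|a|\leqslant M$. \qed
\vskip2mm

\ni{\bf A.4.} We fix the $m_a$ as in the lemma, and set
$$f(x)=\prod_{i=0}^n(x-a_i),\qquad F(x)=\prod_a(x-a)^{m_a},\qquad g(x)=\sum_a\frac{m_af(a)}{x-a}.$$
Apply (2) to $\phi(y)=(f(x)-f(y))/(x-y)$, which has degree $n$ in $y$. The left side is $f'(x)$, so
\begin{equation}
g=fF'/F-f'.
\end{equation}

\ni{\bf Lemma.} {\it The number $H=1+\sum_a|m_af(a)|$ is at most $e^{o(n)}$.}
\vskip1mm

\ni{\it Proof.} Let $Q(x)=\prod_{|a|\leqslant M}(x-a)$. Taking $\phi=Q/(x-a)$ in (2), we find that $|m_a|\leqslant N(2M)^{2M}$. So by (1), the polynomials $Q$ and $QF'/F$ have coefficients of size at most $e^{o(n)}$.

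The polynomial $Qg=f\cdot(QF'/F)-Qf'$ has degree at most $2M$. Its coefficients therefore involve only the terms of $f$ of degree at most $2M+1$. The coefficient of $x^{j+1}$ in $f$ is $\pm N$ times the $j$-th elementary symmetric function of $1/a_1,\ldots,1/a_n$, so its size is at most $N(n/\lambda)^j$. By (1) again, $|(Qg)(a)|\leqslant e^{o(n)}$ uniformly for $|a|\leqslant M$. Finally, $(Qg)(a)=m_af(a)Q'(a)$ and $|Q'(a)|\geqslant1$. \qed
\vskip2mm

\ni{\bf A.5. Separating the Chern roots by vertical lines.} Put $\tau=n^8H$, so that $\tau^{1/N}\to1$. Borrowing a device from [P2], let $f_0(x)=\prod_{i=0}^n(x-{\rm Re}\,a_i)$. Then $|f(x)|\geqslant|f_0({\rm Re}\,x)|$ for all $x\in\bC$. Call an integer $j$ {\it blocked} if $|f_0|\leqslant\tau$ on the whole interval $I_j=[j+\frac1n,\,j+1-\frac1n]$.
\vskip2mm

\ni{\bf Lemma.} {\it Two blocked integers differ by at most $4$. Among three distinct blocked integers, the largest and the smallest differ by at most $3$.}
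\vskip1mm

\ni{\it Proof.} We use standard facts on logarithmic capacity [R, Chapters 3 and 5]. As $f_0$ is monic of degree $N$, a compact set on which $|f_0|\leqslant\tau$ has capacity at most $\tau^{1/N}=1+o(1)$. For $d\geqslant1$, the capacity of $I_j\cup I_{j+d}$ is $\frac12\sqrt{d(1-2/n)}$. This gives the first assertion.

The set $[0,1]\cup[4,5]$ has capacity $1$. Adding one of the intervals $[1,2]$, $[2,3]$, $[3,4]$ makes the capacity strictly larger, because the equilibrium measure of a finite union of intervals is unique and has full support. The capacity of the corresponding union of three $I_j$ tends to this larger number as $n\to\infty$. This gives the second assertion. \qed
\vskip2mm

For $|x|\geqslant M$, both $|f(x)|$ and $|f_0(x)|$ are at least $(|x|/2)^N\geqslant10^N$. In particular, $M$ and $-M-1$ are not blocked. For each unblocked $j$ with $-M-1\leqslant j\leqslant M$, choose a vertical line through a point of $I_j$ at which $|f_0|>\tau$. Consecutive lines bound strips. The set of integers in such a strip $S$ will be called a {\it cluster}. By the lemma, a cluster has at most six elements.

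On each chosen line, $|f|>\tau$ and $|g|\leqslant nH$. Let $\phi$ be a polynomial with $|\phi(x)|\leqslant(|x|+M)^5$, and integrate $\phi g/f$ along such a line. The part where $|x|\leqslant M$ contributes at most $(2M)^6n^{-7}=o(1)$. The rest contributes $o(1)$, because there $|f(x)|\geqslant(|x|/2)^N$, while $H\leqslant e^{o(n)}$. By (3), $g/f=F'/F-f'/f$, so the residue theorem gives
$$\sum_{a\in S}m_a\phi(a)=\sum_{a_i\in S}\phi(a_i)+o(1).$$
For $\phi=1$ both sums are integers. Therefore
\begin{equation}
\sum_{a\in S}m_a=\#\{i:\ 0\leqslant i\leqslant n,\ a_i\in S\}.
\end{equation}
Taking for $\phi$ the Lagrange interpolation polynomials of the cluster, we also obtain
\begin{equation}
|m_a|\leqslant N(2M)^5+1\leqslant n^6.
\end{equation}
\vskip1mm

\ni{\bf A.6.} We now combine (5) with congruences of the type found by Atiyah and Todd [AT]. A prime power will always be greater than $1$.
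\vskip2mm

\ni{\bf Lemma.} {\it We have $m_0=0$, and $\sum_{q|a}m_a=0$ for every prime power $q$.}
\vskip1mm

\ni{\it Proof.} Put $z=1-e^{-h}$, and
$$\varphi_a(z)=\frac{1-(1-z)^a}{az}\ \ (a\ne0),\qquad \varphi_0(z)=-\frac{\log(1-z)}z,\qquad u=\prod_a\varphi_a^{-m_a}.$$
The Todd class of $X$ is $(h/z)^Nu(z)$. Multiply it by the Chern character $z^je^{-h}$ of $(1-L^{-1})^jL^{-1}$, and evaluate on $[X]$. The result is an integer by [AH]. Since $dz=e^{-h}dh$, it equals, up to sign, the coefficient of $z^{n-j}$ in $u$. So $u$ has integer coefficients up to degree $n$.

Fix a prime $p$, and let $W_i=\sum_{p^i|a}m_a$, the term $a=0$ included. The coefficients of $\varphi_a$ are polynomials in $a$. So $u$ remains $p$-integral up to degree $n$ if we replace $\varphi_0$ by $\varphi_{p^l}$, with $l$ large; we take $p^l>2M$. If $a\ne0$ and $v=v_p(a)$, then $\varphi_a/\varphi_{p^v}\in1+z\bZ_p[[z]]$. Also,
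$$\varphi_{p^v}=\prod_{\zeta^{p^v}=1,\ \zeta\neq1}\Big(1-\frac z{1-\zeta}\Big).$$
Let $\pi_i=1-\zeta_{p^i}$. Let ${\rm Tr}_i$ be the trace of $\bQ_p(\zeta_{p^i})/\bQ_p$, a totally ramified extension of degree $e_i=p^{i-1}(p-1)$. Taking the logarithmic derivative, we get
$$\sum_{i=1}^lW_i\,{\rm Tr}_i(\pi_i^{-k})\in\bZ_p\qquad(1\leqslant k\leqslant n).$$
This holds trivially for $k\leqslant0$ as well.

Suppose that $p^i\leqslant2M$ and that $W_1=\cdots=W_{i-1}=0$. The terms of index greater than $i$ have valuation at least $-n/e_{i+1}$. Hence so does $W_i\,{\rm Tr}_i(y)$, for every $y\in\pi_i^{-n}\bZ_p[\pi_i]$. Take $y=p^{-\lfloor n/e_i\rfloor}$, whose trace is $e_iy$. Then
$$v_p(W_i)\geqslant\lfloor n/e_i\rfloor-n/e_{i+1}-(i-1)\geqslant n/p^i-i.$$
If $W_i\ne0$, this gives $|W_i|\geqslant2^{n/2M}/2M$, which exceeds $n^7$ by (1). That contradicts (5). By induction, $W_i=0$ whenever $p^i\leqslant2M$.

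A power of $2$ in $(M,2M]$ now gives $m_0=0$, and the assertion for $q>2M$ follows. \qed
\vskip2mm

\ni{\bf A.7. Proof of the proposition in A.2.} The poles of $F$ are the integers $a$ with $m_a<0$. By (4), a cluster which contains a pole also contains an $a$ with $m_a>0$. Since $a_0=0$ and $m_0=0$, (4) also shows that $\{0\}$ is not a cluster. So $-1$ or $0$ is blocked. By the lemma in A.5, all blocked integers lie in $[-5,4]$, and so all poles lie in $[-5,5]$.

For $b\geqslant1$ put $w_b=m_b+m_{-b}$. Then $\sum w_b=N$, $p(X)=\prod(1+b^2h^2)^{w_b}$, and $w_b\geqslant0$ for $b\geqslant6$. By A.6, for every prime power $q$,
\begin{equation}
w_q=-\sum w_{qr},\quad\hbox{the sum being over the $r>1$ prime to $q$.}
\end{equation}
Each $qr$ here is at least $6$, so $w_q\leqslant0$.

Since $p(X)\ne(1+h^2)^N$, (6) shows that $w_b>0$ for some $b$ with two distinct prime factors. Then $w_q<0$ for some prime power $q\geqslant3$. Replacing $h$ by $-h$ if necessary, we may assume that the largest pole of $F$ is at least $3$. We denote it by $d$.

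One of $d-1$, $d$ is blocked, and so is one of $-1$, $0$. By the lemma in A.5, no integer $j\leqslant-2$ is blocked. So (4) gives
\begin{equation}
m_{-b}\geqslant0\ \ (b\geqslant2),\qquad\sum_{b\geqslant2}m_{-b}\leqslant N.
\end{equation}
Hence $m_b=w_b-m_{-b}\leqslant0$ for $2\leqslant b\leqslant5$. The cluster of $d$ lies in $[-1,5]$ and contains an $a$ with $m_a>0$. It therefore contains $1$, which means that $1,\ldots,d-1$ are blocked. The lemma in A.5 now excludes $d=5$.

Thus $d$ is $3$ or $4$, and $w_q=0$ for all prime powers $q\geqslant5$. By (6), the only $b\geqslant5$ for which $w_b$ can be nonzero are $6$ and $12$, and
\begin{equation}
F=(x-1)^N\,U^{w_6}\,V^{w_{12}}\prod_{b\geqslant1}\Big(\frac{x+b}{x-b}\Big)^{m_{-b}},
\end{equation}
where
$$U=\frac{(x-1)(x-6)}{(x-2)(x-3)},\qquad V=\frac{(x-1)(x-12)}{(x-3)(x-4)}.$$
One checks directly that $|U|\geqslant1$ and $|V|\geqslant1$ on each of the lines ${\rm Re}\,x=-1,\,3,\,4$.

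We claim that there are a pole $x_0$ of $F$ and an absolute constant $\theta>1$ such that
\begin{equation}
|F(x_0+iy)|\geqslant\theta^n\max(y,1/y)\qquad(y>0).
\end{equation}

\ni(i) Suppose that $m_{-1}\geqslant-N/2$. Take $x_0=d$ and $x=d+iy$. Then $1\leqslant|x+1|/|x-1|\leqslant2$, so the factor of (8) with $b=1$ has modulus at least $2^{-N/2}$. Next, $|x-1|^N\geqslant2^{N-1}\max(1,y)$. By (7), all the remaining factors have modulus at least $1$. One of them has a pole at $d$, and that one has modulus at least $1/y$. So (9) holds.
\vskip1mm

\ni(ii) Suppose that $m_{-1}<-N/2$. Take $x_0=-1$ and $x=-1+iy$. Then $|x+b|/|x-b|\geqslant1/3$ for $b\geqslant2$. By (7) and (8),
$$|F(x)|\geqslant\Big(\frac{(4+y^2)^{3/2}}{9y}\Big)^{N/2}.$$
The quantity in parentheses is at least $2/\sqrt3$, and also at least $\frac19\max(y,1/y)$. So (9) holds again.
\vskip1mm

Along the ray $x_0+iy$, the function $f/F$ tends to $0$ as $y\to0$, and to $1$ as $y\to\infty$. By (3) its derivative is $-g/F$, and $|g(x_0+iy)|\leqslant H/y$. Therefore
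$$1\leqslant H\theta^{-n}\int_0^\infty\frac{dy}{y\max(y,1/y)}=2H\theta^{-n}.$$
This contradicts the lemma in A.4, and the proposition is proved. \qed
\vskip2mm

\ni{\bf A.8. Ball quotients.} To pass from Pontryagin classes to the complex structure, with no assumption on $\pi_1$, we need the following. As in the work of Klingler [K] and Yeung [Ye] on surfaces, we prove arithmeticity by studying the Galois conjugates of the lattice. The factorization of Chern polynomials used here goes back to Tango [T].
\vskip2mm

\ni{\bf Lemma.} {\it A smooth compact quotient $X=B/\Pi$ of the unit ball $B\subset\bC^n$ does not have the cohomology ring of $\bP^n$.}
\vskip1mm

\ni{\it Proof.} Suppose that it does, and take $h$ ample. Hirzebruch proportionality and $c_n=N$ show that $n$ is even and that $c_1(K_X)=Nh$. An $N$-th root of $K_X$ gives a lift $\rho:\Pi\to{\rm SU}(n,1)$. The tautological line bundle on $B$ then descends to $X$, and its invariant Chern form $\omega$ is a K\"ahler form in the class $h$.

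The representation $\rho$ is irreducible, and $H^1(\Pi,{\rm Ad}\,\rho)=0$ by [W]. On a smooth projective variety, an irreducible local system with this vanishing and with determinant of finite order is integral [EG, Theorem 1.1]. It also underlies a polarized complex variation of Hodge structure [S, Lemma 4.5]. The same applies to $\rho^\sigma$ for every $\sigma\in{\rm Aut}(\bC)$. Assume that $\rho^\sigma$ is not unitary, so that it has at least two Hodge bundles.

Let $E$ be the smallest nonzero step of the Hodge filtration, and $r$ its rank. It is nef by the curvature formula of Griffiths, and $c_1(E)>0$ by the stability of the associated Higgs bundle [S]. The total Chern class of each Hodge bundle is an integer polynomial in $h$, of degree at most its rank. The product of these polynomials has degree at most $N$, and it is $\equiv1$ modulo $h^N$ because their sum is flat. As $N$ is odd, the product equals
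$$1+b^Nh^N=\prod_{\zeta^N=1}(1+b\zeta h),$$
with $b$ real and $b^N\in\bZ$. Here $b\neq0$, because $c_1(E)\neq0$. So for some set $Z$ of $r$ roots of unity,
$$c(E)=\prod_{\zeta\in Z}(1+b\zeta h),\qquad c(E^*)^{-1}=\prod_{\zeta\notin Z}(1-b\zeta h).$$
Both have nonnegative coefficients, as $E$ is nef [L, Chapter 8], and both have a positive linear term. Since $b\sum_{\zeta\in Z}\zeta$ is a nonzero integer, $b$ is a real element of $\bQ(\zeta_N)$. All its conjugates are thus real and have the same $N$-th power. Hence $b\in\bZ$.

Let $Y=Z$ if $b>0$, and let $Y$ be the complement of $Z$ if $b<0$. Then $\prod_{\zeta\in Y}(1+\zeta t)$ has nonnegative integer coefficients, and its constant, linear and leading coefficients are nonzero. Its value at $t=1$ divides $\prod_{\zeta^N=1}(1+\zeta)=2$. So $Y$ has just one element. Thus $r=1$ if $b>0$, and $r=n$ if $b<0$.

Passing to the dual variation changes the sign of $b$. Applying the last conclusion to both variations, we see that there are exactly two Hodge bundles, of ranks $1$ and $n$. After dualizing if necessary, $E$ is a line bundle with $c_1(E)=bh$ and $b\geqslant1$. The period map is then an equivariant holomorphic map $\psi:B\to B$, and $\psi^*\omega$ represents $bh$. The Schwarz lemma gives $\psi^*\omega\leqslant\omega$. Hence $b=1$ and $\psi^*\omega=\omega$, so $\psi$ is an automorphism of $B$. It follows that ${\rm Ad}\,\rho^\sigma\cong{\rm Ad}\,\rho$.

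We have shown that the traces of ${\rm Ad}\,\rho$ are algebraic integers, and that $\rho^\sigma$ is unitary unless $\sigma$ fixes all these traces. This is the standard criterion for $\Pi$ to be arithmetic [DM, 12.2]. By [3], an arithmetic ball quotient with the Betti numbers of $\bP^n$ has $n=2$ or $4$. In both cases its first homology group is nonzero ([1, Theorem 10.1], [2, A.11], [3, Theorem 4]). This is a contradiction. \qed
\vskip2mm

\ni{\bf A.9.} We can now prove the characterization announced in A.1.
\vskip2mm

\ni{\bf Theorem.} {\it Let $c$ be the absolute constant of A.2. Let $X$ be a compact K\"ahler manifold with the integral cohomology ring of $\bP^n$. If $\Delta(X)\leqslant cn$, or if $p(X)=(1+h^2)^N$, then $X$ is biholomorphic to $\bP^n$.}
\vskip1mm

\ni{\it Proof.} By A.2, the first hypothesis implies the second. We now argue as in [HK] and [Ya]. Hodge theory shows that $X$ is projective and that $\chi(\mathcal O_X)=1$. Take $h$ ample. Since $c_1^2-2c_2=N$, we have $c_1=N+2s$ with $s\in\bZ$. The Riemann--Roch theorem gives $1=\chi(\mathcal O_X)=\binom{n+s}n$, so $s=0$ or $s=-N$.

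If $s=0$, then $X\cong\bP^n$ by [KO]. If $s=-N$, then $K_X$ is ample and $2Nc_2=nc_1^2$. So $X$ is a ball quotient by [Ya], which A.8 forbids. \qed
\vskip1mm

For $n=2$ the second hypothesis follows from the signature theorem, and the statement is the theorem of [2, A.11], which we have used in that case.
\vskip2mm

\ni{\bf A.10. Negative curvature.} Let $X$ be a compact K\"ahler manifold with the cohomology ring of $\bP^n$, and let $\omega$ be a K\"ahler form in the class of the ample generator $h$. Let $\Theta$ be the curvature of the cotangent bundle $\Omega$. At a point where $\omega=i\sum dz^j\wedge d\bar z^j$, write
$$\tfrac i{2\pi}\Theta=i\sum R_{jl}\,dz^j\wedge d\bar z^l,\qquad R(v)=\sum v^j\bar v^lR_{jl}\in{\rm End}\,\Omega.$$
Up to a universal negative factor, the bisectional curvatures are the numbers $\langle R(v)\xi,\xi\rangle$, for unit vectors $v$ and $\xi$.
\vskip2mm

\ni{\bf Lemma.} {\it Suppose that $0\leqslant R(v)\leqslant\beta$ for all unit vectors $v$. Then $\beta\geqslant1/n$ and $\lambda\geqslant1/(nN)$. If $n\geqslant16$, then also $\Lambda\leqslant4e^5\beta\sqrt n$.}
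\vskip1mm

\ni{\it Proof.} Write $c(\Omega)=\sum\gamma_kh^k$ and $\gamma(t)=\sum\gamma_kt^k=\prod(1-a_it)$. As $\Omega$ is nef, its Schur classes are nonnegative [L, Chapter 8]. In particular,
\begin{equation}
0\leqslant\gamma_{j+k}\leqslant\gamma_j\gamma_k\qquad(j+k\leqslant n).
\end{equation}
So $n$ is even, $\gamma_n=N$, and all the $\gamma_k$ are positive integers. Moreover, $1\leqslant\gamma_1\leqslant n\beta$.

By [LW], the Chern number $c_1c_{n-1}$ is determined by the Hodge numbers, so $\gamma_1\gamma_{n-1}=nN^2/2$. Thus $\gamma_{n-1}/\gamma_n\leqslant nN/2$. By [RT], the sequence $\int c_k(E)h^{n-k}$ is log-concave for an ample bundle $E$ of rank $n$. The same follows for nef $E$, by twisting with $\epsilon h$ on a finite cover and letting $\epsilon\to0$. Hence $\gamma_{n-j}\leqslant(nN/2)^j\gamma_n$, which gives $\lambda\geqslant1/(nN)$.

Now let $s_k=\sum a_i^k$. For $k\leqslant n$ it equals, up to sign, $\int_X{\rm tr}(\frac i{2\pi}\Theta)^k\wedge\omega^{n-k}$. The integrand is a sum of $k!\,n!/(n-k)!$ terms of the form
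$$\pm\frac{(n-k)!}{n!}\,{\rm tr}(R_{j_1l_1}\cdots R_{j_kl_k})\,\omega^n.$$
By polarization, each $R_{jl}$ has operator norm at most $2\beta$. Therefore $|s_k|\leqslant n\,k!\,(2\beta)^k$.

Put $m=\lfloor\sqrt n/2\rfloor\geqslant2$, $r=m/(n\beta)$, and $P(t)=-\sum_{k=1}^ms_kt^k/k$. For $|t|\leqslant r$,
$$|P(t)|\leqslant m+\sum_{k=2}^mn\,(k-1)!\,n^{-k/2}\leqslant m+2\leqslant2m.$$
So the $k$-th Taylor coefficient of $e^P$ has size at most $e^{2m}r^{-k}$. For $k\leqslant m$ this coefficient is $\gamma_k$. By (10), it follows that $\gamma_k\leqslant e^{2m\lceil k/m\rceil}r^{-k}\leqslant e^{4k}r^{-k}$ for $k>m$. For $|t|\leqslant e^{-5}r$, the Schwarz lemma gives $|P(t)|\leqslant m/2$, and so
$$|\gamma(t)-e^{P(t)}|\leqslant2\sum_{k>m}e^{-k}<e^{-m/2}\leqslant|e^{P(t)}|.$$
Thus $\gamma$ has no zero in this disc, and $\Lambda\leqslant e^5/r\leqslant4e^5\beta\sqrt n$. \qed
\vskip2mm

\ni{\bf Theorem.} {\it There is an absolute constant $c'>0$ with the following property. Let $X$ be a compact K\"ahler manifold with the integral cohomology ring of $\bP^n$, and let $A\leqslant c'\sqrt n/\log n$. Then $X$ has no K\"ahler metric with holomorphic bisectional curvature in $[-A,-1]$. Nor does it have a K\"ahler metric in the class $h$ with holomorphic bisectional curvature in $[-A,0]$.}
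\vskip1mm

\ni{\it Proof.} In the first case, rescale the metric so that its class is $h$. Then $\kappa\leqslant R(v)\leqslant A\kappa$ for some $\kappa>0$. The twisted bundle $\Omega'=\Omega\langle-\kappa h\rangle$ is nef, so
$$N=\gamma_n=\sum_j\kappa^j\int_Xc_{n-j}(\Omega')h^j\geqslant\kappa^n,$$
and hence $\kappa\leqslant2$. So in both cases the lemma applies with $\beta\leqslant CA$, for an absolute constant $C$. For $n\geqslant16$ it gives
$$\Delta(X)\leqslant4\,(4e^5CA\sqrt n+\log n)\log n.$$
This is at most $cn$ if $c'$ is small and $n$ exceeds an absolute constant $n_0$. Then $X\cong\bP^n$ by A.9, which is absurd because $\Omega$ is nef. After decreasing $c'$, the inequality $\beta\geqslant1/n$ excludes all $n\leqslant n_0$. \qed
\vskip1mm

If the Riemannian sectional curvature of a K\"ahler metric lies in $[-A/2,-1]$, then its bisectional curvature lies in $[-A,-1]$. So the theorem covers this kind of pinching too.
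\vskip2mm

\ni{\bf A.11. Remark.} If $\lambda$ is bounded below by a fixed power of $1/n$, the proposition in A.2 allows $\Lambda$ to be as large as a constant times $n/\log n$. This cannot be improved to $n^{1+\varepsilon}$. So beyond that range, an answer to Debarre's question must use more than the almost complex structure to determine $p(X)$.
\vskip2mm

\ni{\bf Proposition.} {\it Let $0<\varepsilon<1$. For every large even $n$, there is a closed almost complex manifold $X$, homotopy equivalent to $\bP^n$, with $p(X)\neq(1+h^2)^N$ and $n^{-200/\varepsilon}\leqslant\lambda\leqslant\Lambda\leqslant n^{1+\varepsilon}$.}
\vskip1mm

\ni{\it Proof.} Put $\delta=\varepsilon/4$, and let $T$ be the tangent bundle of $\bP^n$. In $K(\bP^n)$ consider the classes
$$\xi=\sum_{n/4<j\leqslant n/2}u_j(L+L^{-1}-2)^j,\qquad u_j\in\bZ,\quad|u_j|\leqslant n^{\delta n}.$$
Write ${\rm ch}\,\xi=\sum\sigma_kh^k/k!$. Then $\sigma_k=0$ for $k\leqslant n/2$, and $|\sigma_k|\leqslant2^nn^{k+\delta n+1}$. So the Chern classes $c_k(T+\xi)$, and the value $\ell(\xi)$ of the Hirzebruch $L$-class of $T+\xi$ on $[\bP^n]$, are affine functions of $\xi$. They satisfy
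$$|c_k(T+\xi)|\leqslant e^{O(n)}n^{k+\delta n}\leqslant n^{2n},\qquad|\ell(\xi)|\leqslant n^{O(n)}.$$

Let $J$ denote the group of real vector bundles modulo stable fibre homotopy equivalence. The restriction $KO(\bP^k)\to KO(\bP^{k-1})$ is onto, so $J(S^{2k})\to J(\bP^k)\to J(\bP^{k-1})\to0$ is exact ([A], with [Q]). The order of $J(S^{2k})$ is at most $2$ for odd $k$. For even $k$ it is the denominator of $B_k/2k$, where $B_k$ is the Bernoulli number. Hence $J(\bP^n)$ has order $e^{O(n^2)}$. If $\xi$ is trivial in $J(\bP^n)$, then $\ell(\xi)$ is an integer, namely the signature of the source of a normal map.

At least $n^{\delta n^2/4}$ of our classes have all $u_j\geqslant0$. Sort them by their image in $J(\bP^n)$, by $\ell(\xi)$, and by the $c_k(T+\xi)$ with $k\geqslant n-\delta n/20$. There are at most $n^{\delta n^2/10}e^{O(n^2)}$ possibilities, so two classes agree in all these respects. Let $\xi\ne0$ be their difference. It is trivial in $J(\bP^n)$, and $\ell(\xi)=1$. Moreover, $c_k(T+\xi)=\binom Nk$ unless $n/2<k<n-\delta n/20$.

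By simply connected surgery [B], there is a smooth manifold $X$, homotopy equivalent to $\bP^n$, whose stable tangent bundle is $T+\xi$. As $c_n(T+\xi)$ equals the Euler characteristic, this stable complex structure comes from an almost complex structure. Since ${\rm ch}\,\xi$ is even and nonzero, $p(X)\ne(1+h^2)^N$. Finally, $|c_k|\leqslant n^{(1+3\delta)k}$ and $|c_{n-k}|\leqslant n^{40k/\delta}$ for $1\leqslant k\leqslant n$. These give $\Lambda\leqslant2n^{1+3\delta}$ and $\lambda\geqslant\frac12n^{-40/\delta}$, as required. \qed

\vskip7mm
\centerline{\bf References}
\vskip3mm
{\parindent0pt\parskip1.2mm

[1] Prasad, G., Yeung, S.-K.: Fake projective planes. Invent.\,Math.\,{\bf168}, 321--370 (2007).

[2] Prasad, G., Yeung, S.-K.: Addendum to ``Fake projective planes''. Invent.\,Math.\,{\bf182}, 213--227 (2010).

[3] Prasad, G., Yeung, S.-K.: Arithmetic fake projective spaces and arithmetic fake Grassmannians. Amer.\,J.\,Math.\,{\bf131}, 379--407 (2009).

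[A] Adams, J.\,F.: On the groups $J(X)$, II and III. Topology {\bf3}, 137--171 and 193--222 (1965).

[AH] Atiyah, M.\,F., Hirzebruch, F.: Riemann--Roch theorems for differentiable manifolds. Bull.\,Amer.\,Math.\,Soc.\,{\bf65}, 276--281 (1959).

[AT] Atiyah, M.\,F., Todd, J.\,A.: On complex Stiefel manifolds. Proc.\,Cambridge Philos.\,Soc.\,{\bf56}, 342--353 (1960).

[B] Browder, W.: Surgery on simply-connected manifolds. Springer (1972).

[D] Debarre, O.: Cohomological characterizations of the complex projective space. arXiv:1512.04321.

[DM] Deligne, P., Mostow, G.\,D.: Monodromy of hypergeometric functions and non-lattice integral monodromy. Publ.\,Math.\,IHES {\bf63}, 5--89 (1986).

[EG] Esnault, H., Groechenig, M.: Cohomologically rigid local systems and integrality. Selecta Math.\,{\bf24}, 4279--4292 (2018).

[F] Fujita, T.: On topological characterizations of complex projective spaces and affine linear spaces. Proc.\,Japan Acad.\,Ser.\,A {\bf56}, 231--234 (1980).

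[HK] Hirzebruch, F., Kodaira, K.: On the complex projective spaces. J.\,Math.\,Pures Appl.\,{\bf36}, 201--216 (1957).

[K] Klingler, B.: Sur la rigidit\'e de certains groupes fondamentaux, l'arithm\'eticit\'e des r\'eseaux hyperboliques complexes, et les ``faux plans projectifs''. Invent.\,Math.\,{\bf153}, 105--143 (2003).

[KO] Kobayashi, S., Ochiai, T.: Characterizations of complex projective spaces and hyperquadrics. J.\,Math.\,Kyoto Univ.\,{\bf13}, 31--47 (1973).

[L] Lazarsfeld, R.: Positivity in algebraic geometry II. Springer (2004).

[Li] Li, P.: Some remarks on the uniqueness of the complex projective spaces. Bull.\,London Math.\,Soc.\,{\bf48}, 379--385 (2016).

[LW] Libgober, A., Wood, J.: Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types. J.\,Diff.\,Geom.\,{\bf32}, 139--154 (1990).

[P1] P\'olya, G.: \"Uber ganzwertige ganze Funktionen. Rend.\,Circ.\,Mat.\,Palermo {\bf40}, 1--16 (1915).

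[P2] P\'olya, G.: Beitrag zur Verallgemeinerung des Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete. Sitzungsber.\,Preuss.\,Akad.\,Wiss., 228--232 (1928).

[Q] Quillen, D.: The Adams conjecture. Topology {\bf10}, 67--80 (1971).

[R] Ransford, T.: Potential theory in the complex plane. Cambridge U.\,Press (1995).

[RT] Ross, J., Toma, M.: Hodge--Riemann relations for Schur classes of ample vector bundles. Ann.\,Sci.\,\'Ec.\,Norm.\,Sup\'er.\,{\bf56}, 197--241 (2023).

[S] Simpson, C.: Higgs bundles and local systems. Publ.\,Math.\,IHES {\bf75}, 5--95 (1992).

[T] Tango, H.: On $(n-1)$-dimensional projective spaces contained in the Grassmann variety ${\rm Gr}(n,1)$. J.\,Math.\,Kyoto Univ.\,{\bf14}, 415--460 (1974).

[W] Weil, A.: On discrete subgroups of Lie groups II. Ann.\,of Math.\,{\bf75}, 578--602 (1962).

[Ya] Yau, S.-T.: Calabi's conjecture and some new results in algebraic geometry. Proc.\,Nat.\,Acad.\,Sci.\,USA {\bf74}, 1798--1799 (1977).

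[Ye] Yeung, S.-K.: Integrality and arithmeticity of co-compact lattice corresponding to certain complex two-ball quotients of Picard number one. Asian J.\,Math.\,{\bf8}, 107--130 (2004); erratum, {\bf13}, 283--286 (2009).

}
\end{document}
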